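\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{qstn}[thm]{Open Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\tS}{\widetilde{\Sigma}}
\newcommand{\tN}{\widetilde{N}}
\newcommand{\spn}[1]{\langle #1\rangle}

\title{Networks on Surfaces and Total Nonnegativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the weight matrices of finite directed networks on any compact surface with boundary, with walks sorted by homotopy class. The surface may be non-orientable, sources and sinks may lie anywhere on the boundary, and directed cycles are allowed. The matrices that occur are exactly those which are totally nonnegative, have finite rank across every cut, and satisfy a growth condition that we call temperedness. For finitely supported matrices the last two conditions are automatic. This extends theorems of Brenti for the disk, and of Lam--Pylyavskyy and Angarone for the cylinder. The proof encodes a matrix by convex polygons in projective space and cuts them equivariantly.
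\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be a compact connected surface with nonempty boundary, orientable or not, and mark finitely many boundary points as sources or sinks. Let $\Gamma$ be the deck group of the universal cover $\tS$, and let $I$ and $J$ be the sets of lifted sources and sinks. Since $\tS$ is an increasing union of disks, its boundary is cyclically ordered. We say that points are \emph{in cyclic order} if they are distinct and occur in the listed order in one of the two directions.

A \emph{periodic matrix} is a real $I\times J$ matrix $M$ with $M_{\gamma i,\gamma j}=M_{i,j}$ for all $\gamma\in\Gamma$. Write $M[A,B]$ for the submatrix on the sources in $A$ and the sinks in $B$. We call $M$
\begin{itemize}
\item \emph{totally nonnegative} (TN) if $\det(M_{i_a,j_b})_{a,b=1}^k\ge 0$ whenever $i_1,\dots,i_k,j_k,\dots,j_1$ are in cyclic order;
\item \emph{of finite rank} if $M[A,B]$ has finite rank whenever two unmarked points divide $\partial\tS$ into intervals $A$ and $B$;
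\item \emph{tempered} if, for all $i,i'\in I$, $j,j'\in J$ and $\epsilon>0$,
\[\sum_{\gamma}\left(M_{i,\gamma j'}\,M_{\gamma i',j}\right)^{1+\epsilon}<\infty,\]
where $\gamma$ ranges over the elements of $\Gamma$ for which $i,\gamma i',\gamma j',j$ are in cyclic order.
\end{itemize}
The \emph{standard cylinder} has its sources on one boundary circle and its sinks on the other. There a periodic matrix is a block-Toeplitz matrix, and TN has its usual meaning.

A \emph{network} $N$ on $\Sigma$ is a finite embedded digraph with nonnegative edge weights which meets $\partial\Sigma$ in the marked points, with no edge entering a source or leaving a sink. Its \emph{weight matrix} $W(N)$ has as $(i,j)$ entry the total weight of the directed walks from $i$ to $j$ in the lift $\tN$, the weight of a walk being the product of its edge weights. Cycles are allowed, and we ask only that each entry be finite. Our main result is the following.

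\begin{thm}\label{thm:main}
A periodic matrix is the weight matrix of a network on $\Sigma$ if and only if it is TN, of finite rank, and tempered.
\end{thm}

\begin{cor}\label{cor:finite}
A periodic matrix with finitely many nonzero entries in each row is TN if and only if it is the weight matrix of a network whose directed cycles are all contractible. On the standard cylinder the network can be taken to be acyclic.
\end{cor}

The last sentence is the main theorem of Angarone \cite{An}. It followed Brenti's theorem for the disk with sources and sinks separated \cite{Br}, and the theorems of Lam and Pylyavskyy for invertible polynomial loops \cite{LP1} and rational unipotent loops \cite{LP2}. Theorem~\ref{thm:main} removes the restrictions on the surface, on the position of the marked points, and on the support. For the disk it is a converse to a theorem of Fomin \cite{Fo}, and a directed counterpart of the description of circular planar resistor networks in \cite{CIM}.

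Lam and Pylyavskyy speculated that, on any surface, finite networks should give exactly the rational totally positive points, for a suitable notion of positivity \cite[Section 1.2]{LP2}. Their measurements use homology classes and a restricted set of paths. For the homotopy measurements used here, Theorem~\ref{thm:main} confirms this picture with one correction: temperedness cannot be omitted (Example~\ref{eg:threshold}). A different, signed, way to count walks with cycles is due to Postnikov \cite{Po}, who characterized the resulting matrices for the disk. It was extended to other surfaces in \cite{GSV,Ma}. See also Whiting \cite{Wh} for boundary measurements of low rank on the cylinder.

The proof in \cite{An} strips elementary factors from one end of the cylinder. A general surface has no such product structure, so we instead cut $\tS$ into disks and split $M$ along all the cuts at once.

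Section~\ref{sec:background} states the known results that we use. Section~\ref{sec:polygons} develops convex polygons and treats the disk. Section~\ref{sec:main} proves Theorem~\ref{thm:main}: we reduce it to Proposition~\ref{prp:main}, which is proved in Section~\ref{sec:proof}. Section~\ref{sec:apps} proves Corollary~\ref{cor:finite}, gives examples, and poses an open problem.

\section{Background}\label{sec:background}

\subsection{Tiles and Cuts}

Fix disjoint arcs with unmarked endpoints that cut $\Sigma$ into a disk. Their lifts, the \emph{cuts}, divide $\tS$ into \emph{tiles}. Tiles and cuts are the vertices and edges of a tree, in which we measure distances. The group $\Gamma$ is free. It acts simply transitively on tiles and freely on cuts.

Orient $\tS$. We denote the two sides of a cut, and also their parts of $\partial\tS$, by $A$ and $B$. The endpoints of the cut are named so that $A$ runs from $q$ to $p$ and $B$ from $p$ to $q$. A \emph{directed cut} points from $A$ to $B$. The directed cuts that \emph{follow} it are the other cuts of the first tile in $B$, pointing away from that tile.

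\subsection{Walks in a Disk}

The next result extends the Lindstr\"om--Gessel--Viennot lemma to graphs with cycles.

\begin{lem}[Fomin \cite{Fo}]\label{lem:fomin}
The weight matrix of a network in a disk is TN.
\end{lem}

\subsection{The Totally Nonnegative Grassmannian}

Represent a point of the real Grassmannian $\Gr(k,n)$ by a matrix with columns $c_0,\dots,c_{n-1}$, indexed modulo $n$. It lies in $\Gr_{\ge0}$ (resp.\ $\Gr_{>0}$) if its maximal minors $\Delta_K$ are, up to a common sign, nonnegative (resp.\ positive). Its \emph{interval ranks} are the ranks of the sets of cyclically consecutive columns.

If no column is zero, let $f(i)$ be the least $j>i$ with $c_i\in\spn{c_{i+1},\dots,c_j}$. Then $f$ is a permutation of $\mathbb Z$ determined by the interval ranks, and reversing the order of the columns inverts it. We have $f(i)\le i+n$, with equality exactly when $c_i$ is not in the span of the other columns.

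\begin{lem}\label{lem:known}
The following statements hold.
\begin{enumerate}
\item[(a)] \cite{GK} A point lies in $\Gr_{\ge0}(k,n)$ if and only if every vector of its row space changes sign at most $k-1$ times.
\item[(b)] \cite{Po,Ri,KLS} If a point lies in $\Gr_{\ge0}$, then the points of $\Gr_{\ge0}$ with the same interval ranks form a connected component of the set of all real points with those interval ranks. For the largest possible interval ranks this component is $\Gr_{>0}$, which is dense in $\Gr_{\ge0}$.
\item[(c)] \cite[Proposition 7.10]{Lam} Suppose that a point of $\Gr_{\ge0}$ has $i<f(i-1)<f(i)<i+n$, where $0<i<n$. For some $a>0$, replacing $c_i$ by $c_i-ac_{i-1}$ gives a point of $\Gr_{\ge0}$ whose permutation is $f$ with the values at $i-1$ and $i$ exchanged periodically.
\item[(d)] \cite[Section 5]{Po} Partition $n$ points on a circle into sets $I$ and $J$. For an $I\times J$ matrix $M$, let $V(M)$ have the identity in columns $I$ and the entries $(-1)^sM_{ij}$ in columns $J$, where $s$ counts the elements of $I$ strictly between $i$ and $j$. Then
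\[\Delta_{(I\setminus I')\cup J'}(V(M))=\sum_{\pi}(-1)^{\mathrm{cr}(\pi)}\prod_{i\in I'}M_{i,\pi(i)},\]
where $\pi$ ranges over the bijections $I'\to J'$ and $\mathrm{cr}$ counts crossings among the chords $(i,\pi(i))$. We call these sums the \emph{signed minors} of $M$.
\end{enumerate}
\end{lem}

\section{Convex Polygons}\label{sec:polygons}

\subsection{Chains and Frames}

\begin{dfn}
Let $E$ be a finite-dimensional real vector space. A \emph{chain} $C=(c_0,\dots,c_n)$ is a sequence of nonzero linear functionals on $E$, its \emph{corners}, taken up to positive rescaling of each corner and a global sign. Pairs of consecutive corners are \emph{steps}. Put $\dim C=\dim\spn{C}-1$. If no corner vanishes at $v\in E$, let $\var_C(v)$ be the number of sign changes in $c_0(v),\dots,c_n(v)$, and let
\[\delta_C(v)=\dim C-\var_C(v)\]
be the \emph{defect}. A \emph{polygon} is a chain with $c_n$ proportional to $c_0$; it may be read from any corner. It is \emph{convex} if $\delta_C\ge0$.
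\end{dfn}

These functions are locally constant, so inequalities between them may be checked at generic points. Two chains are concatenated by scaling the second so that the endpoints agree.

\begin{lem}\label{lem:basic}
Every chain has defect at most $0$ at some point. Every subchain of a convex polygon has nonnegative defect. A polygon $C$ is convex if and only if $c_n$ is a positive multiple of $(-1)^{\dim C}c_0$ and $c_0,\dots,c_{n-1}$ are the columns of a point of $\Gr_{\ge0}(\dim C+1,n)$.
\end{lem}

\begin{proof}
Let $Y$ be an initial subchain of $C$. At each later step where the span grows, we can alter $v$ to create a sign change without affecting earlier corners. Perturbing slightly to avoid zeros, we get $v'$ with $\delta_C(v')\le\delta_Y(v)$. This proves the first two claims. On a polygon the parity of $\var_C$ is constant, so the third follows from the first and Lemma~\ref{lem:known}(a).
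\end{proof}

\begin{dfn}
Let $AB$ be a polygon, where $B$ runs from the corner $p$ to the corner $q$. A \emph{frame} for $B$ is a chain $Z=(z_0,\dots,z_r)$ from $p$ to $\pm q$ whose corners form a basis of $\spn A\cap\spn B$. Its \emph{flags} at $p$ and $q$ are spanned by its initial and final segments. Put $Z^*=(z_r,-z_{r-1},\dots,(-1)^rz_0)$, which is a frame for $A$. The frame $Z$ is \emph{admissible} if $AZ$ and $BZ^*$ are convex.
\end{dfn}

Since $\var_{Z^*}=r-\var_Z$, every frame satisfies
\begin{equation}\label{eq:add}
\delta_{AB}=\delta_{AZ}+\delta_{BZ^*}.
\end{equation}
Let $B'$ be a subchain of $A$. Replacing $B$ by $Z$ does not change the intersection of $\spn{B'}$ with the span of its complementary subchain, because in any linear relation among the corners the terms from $B$ sum to an element of $\spn Z$. So we may replace several subchains by frames, in any order, and apply \eqref{eq:add} each time.

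\begin{lem}\label{lem:reduce}
Let $AB$ be convex, where $A$ may be a single corner. Then $B$ can be turned into an admissible frame by finitely many of the following moves, each of which keeps the polygon convex and does not increase $\delta_B$.
\begin{enumerate}
\item[(M1)] Contract a step between proportional corners.
\item[(M2)] Delete an interior corner that is not in the span of the other corners of the polygon, and negate the later corners.
\item[(M3)] Replace an interior corner $c_i$ by $c_i-ac_{i-1}$, as in Lemma~\ref{lem:known}(c).
\end{enumerate}
\end{lem}

\begin{proof}
In (M1) the ratio is positive by Lemma~\ref{lem:basic}, so nothing changes. In (M2) the dimension drops by one. The maximum of $\var_{(c_{i-1},c_i,c_{i+1})}$ over the free value of $c_i$ is $1+\var_{(c_{i-1},-c_{i+1})}$, which gives both claims. In (M3) the old $c_i$ is a positive combination of $c_{i-1}$ and the new $c_i$, so $\var_B$ cannot decrease.

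Moves (M1) and (M2) shorten the chain, and (M3) increases the bounded integer $\sum_{i=0}^{n-1}(f(i)-i)^2$. Hence we reach a chain $Z=(c_0,\dots,c_r)$ where no move applies. Then $n\ge f(0)>\dots>f(r-1)>r$. So the corners of $Z$ are independent and, by downward induction, lie in $\spn A$. No move changes $\spn A\cap\spn B$, so $Z$ is a frame. Finally $r-\var_Z=\delta_Z\le\delta_B$ says that $BZ^*$ is convex.
\end{proof}

\subsection{Strands}\label{sec:strands}

A \emph{strand} of a convex polygon is a pair $(i,f(i))$. It starts at the step after $c_i$ and ends at the step before $c_{f(i)}$. A \emph{cap} is a subchain $Z=(c_0,\dots,c_r)$ whose corners are independent and lie in the span of the complementary subchain. Then $r<f(i)\le n$ for $0\le i<r$, so no strand has both ends in $Z$. The $r$ strands starting in $Z$ \emph{pass} its endpoint $c_r$, and the $r$ strands ending in $Z$ pass $c_0$.

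Let $q$ be an endpoint of $Z$. The strands passing $q$ have a \emph{near order}, by the distance from $q$ of their ends in $Z$, and a \emph{far order}, by the distance from $q$ of their other ends along the complementary subchain. The \emph{near flag} in $\spn Z$ is spanned by the segments of $Z$ starting at $q$. The \emph{far flag} consists of the intersections of $\spn Z$ with the spans of the segments of the complementary subchain starting at $q$.

For each strand $\sigma=(i,j)$, fix a linear relation among $c_i,\dots,c_j$ with nonzero first and last coefficients. If $\sigma$ passes $q$, let $y_\sigma$ be the sum of its terms on the cap side of $q$. By the definition of $f$, the vector $q$ followed by the $y_\sigma$ generates the near flag in the near order, and the far flag in the far order. In particular the two flags determine the set of pairs (near position, far position), and we identify each strand with its pair.

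Call a linear order $\prec$ on these strands \emph{intermediate} if it agrees with the near and far orders wherever they agree. The \emph{$\prec$-flag} is generated by $q$ and the $y_\sigma$ in this order. It depends only on $\prec$ and the two flags, since each of its members is a sum of intersections of their members. A pair of strands is \emph{reversed} if $\prec$ and the near order disagree on it.

\begin{lem}\label{lem:uncross}
In a convex polygon, take caps with no common step and an intermediate order at each endpoint of each cap. Suppose that no pair of strands is reversed twice. Then the caps can be replaced by caps with the same spans and endpoints, whose near flags are the $\prec$-flags and whose functions $\var$ are at least as large, so that the polygon stays convex.
\end{lem}

\begin{proof}
At each endpoint, sort the near order into $\prec$ by adjacent transpositions, exchanging each reversed pair once. We maintain convexity, and the property that the original vectors $y_\sigma$ generate each current near flag in the current near order.

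By symmetry, consider exchanging strands $\sigma$ and $\tau$ that currently start at $c_{i-1}$ and $c_i$ and pass $q$. The pair is reversed here, so originally $\sigma$ ended before $\tau$. It still does, because the pair is not reversed elsewhere and ends move only within caps. Hence $j:=f(i-1)<f(i)$, and (M3) performs the exchange without decreasing $\var$.

The only member of a near flag that changes is $\spn{c_i,\dots,q}$. The space $H=\spn{c_{i+1},\dots,c_j}$ contains the new corner $c_i'$ but not $c_i$. It also contains $y_\sigma$: if $\sigma$ ends in a cap, the terms of its relation from that cap lie in $H$ by the maintained property, and the other terms beyond $q$ lie in $H$ because spans of whole caps never change. Thus
\[y_\sigma\in H\cap\spn{c_{i-1},\dots,q}=\spn{c_i',c_{i+1},\dots,q},\]
and the property persists.
\end{proof}

\begin{lem}\label{lem:tight}
Let $AB$ be convex, and let $\spn A\cap\spn B$ have dimension $r+1$.
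\begin{enumerate}
\item[(a)] An admissible frame is determined by its two flags. It is also determined by its function $\var$.
\item[(b)] Let $Y$ be a chain from $p$ to $\pm q$ in $\spn A\cap\spn B$ with $r$ steps. If $AY$ and $BY^*$ are convex, then $Y$ is a frame. Hence the set of admissible frames is compact.
\item[(c)] There is an admissible frame $T(B)$, the \emph{tight frame}, with $\var_{T(B)}\le\var_Y$ for all admissible $Y$. Its flags are cut out by the spans of the initial and final segments of $B$. It depends only on $B$ and $\spn A\cap\spn B$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The flags determine the lines $\R z_s$. Take a basis among the corners of $B$ and exchange one of its elements for $z_s$. By Lemma~\ref{lem:basic}, convexity of $BZ^*$ fixes the sign of the resulting minor, hence of $z_s$, and it fixes the closing sign. For the second claim, the set $\var_Z=0$ is a pair of opposite simplicial cones and gives the corners. The set $\var_Z=1$ then gives their order.

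(b) Choose $v$ with $\delta_B(v)\le0$. Then $\var_{Y^*}(v)=0$, so $r=\var_Y(v)\le\dim Y$ by Lemma~\ref{lem:basic}. For compactness, scale the corners to be unit vectors.

(c) Admissible frames exist by Lemma~\ref{lem:reduce}. Given one, $Y$, apply Lemma~\ref{lem:uncross} to the cap $Y^*$ of $BY^*$, using the far orders. We get a frame $Z$ with the stated flags, with $BZ^*$ convex and $\var_Z\le\var_Y$. So $Z$ is admissible. By the proof of (a), it depends only on $B$ and $\spn A\cap\spn B$.
\end{proof}

\subsection{Polygons and Networks in a Disk}

Suppose that no corner of a polygon vanishes at $\mu\in E$. A step $b=(c,c')$ is a \emph{source} if $c(\mu)$ and $c'(\mu)$ have opposite signs, and a \emph{sink} otherwise. Its \emph{flux} is the functional
\begin{equation}\label{eq:flux}
\phi_b=c'/c'(\mu)-c/c(\mu).
\end{equation}
The fluxes sum to zero. The next construction is modelled on the T-graphs of Kenyon and Sheffield \cite{KS} and on T-duality of plabic graphs \cite{PSW}.

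\begin{prp}\label{prp:disk}
Let $C$ be convex, and let $\mu$ be generic with $\delta_C(\mu)=0$. The source fluxes form a basis of $\{c\in\spn C:c(\mu)=0\}$. Moreover, there is a network in a disk, whose marked points are the steps of $C$, such that
\[-\phi_j=\sum_i\phi_iW_{ij}\quad\text{for every sink }j.\]
Its weights are the transition probabilities of a Markov chain which, from any source, almost surely reaches a sink. Its embedded digraph belongs to a finite list depending only on $C$.
\end{prp}

\begin{proof}
Suppose that the source fluxes vanish at $v$. For generic $t$, the vector $v-t\mu$ changes sign at all $\dim C$ sources, and therefore at no sink. So all fluxes vanish at $v$. Thus the source fluxes span the stated space, whose dimension is $\dim C$.

Reduce $C$ to a single corner by Lemma~\ref{lem:reduce}, and let $\mu$ avoid the zeros of all corners that occur. The defect at $\mu$ remains $0$. Starting with the empty network, we undo the moves by adding edges next to the boundary. Weights are $1$ unless specified.

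To undo (M1), add an isolated sink. Undoing (M2) splits a step $b$ into two steps with total flux $\phi_b$, and adds one source. If $b$ is a source, join both new sources to $b$. If $b$ is a sink, join $b$ and the new source to the new sink.

To undo (M3), first insert $c_i$ between $c_{i-1}$ and $c_i'$, then delete $c_i'$. Both stages give convex polygons with the same number of sources. Insertion splits a step $b$ into steps with fluxes $t\phi_b$ and $(1-t)\phi_b$. If $b$ is a sink, then $0<t<1$, and we join $b$ to the two new sinks with weights $t$ and $1-t$. If $b$ is a source, we obtain a source with $t>1$ and a sink. Join the new source to $b$ with weight $1/t$, and to the new sink with weight $1-1/t$.

Deletion merges two steps into a step $b$. If both are sinks, join them to $b$. Otherwise they are a source $i$ and a sink $j$, and $b$ is a source with $\phi_i=\phi_b-\phi_j$. Join $b$ and $j$ to $i$. Here $W_{ij}<1$, since $W_{ij}=1$ would make $\phi_b$ a combination of the other source fluxes. So the new walk sums converge, and summing the geometric series solves this equation for $\phi_i$.

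Outgoing weights always sum to $1$. The rows of $W$ sum to $1$ because the fluxes sum to zero and the source fluxes are independent.
\end{proof}

\begin{lem}\label{lem:positive}
Let $Z$ be an admissible frame in $AB$, and let $\mu$ be generic with $\delta_{AB}(\mu)=0$. Each step of $Z$ is a source in exactly one of $AZ$ and $BZ^*$. Its flux there is a nonnegative combination of the source fluxes of $AB$.
\end{lem}

\begin{proof}
Let $\xi$ be the row vector of these fluxes, and $\phi$ that of the source fluxes of $AB$. By \eqref{eq:add}, Proposition~\ref{prp:disk} applies to both pieces. It gives $\xi=\phi Q'+\xi Q$ with $Q'\ge0$ and $Q$ substochastic. It suffices to show that $1$ is not an eigenvalue of $Q$.

Suppose $\xi_0=\xi_0Q$. For each piece choose a vector at which $p$ and the source fluxes off $Z$ vanish, and the source fluxes on $Z$ take the values in $\xi_0$. The two vectors agree on $\spn Z=\spn A\cap\spn B$, so they can be taken to be a single vector $v$. Then $\phi(v)=0$. The entries of $\xi$ lie in the span of those of $\phi$, so $\xi_0=\xi(v)=0$.
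\end{proof}

\begin{dfn}\label{dfn:polygon}
Let $M$ be a nonnegative matrix with no zero row, indexed by finitely many sources and sinks on a circle. A \emph{gauge} is a positive function $\omega$ on the sinks. Let $E$ consist of the pairs $(t,x)$, with $t\in\R$ and $x$ a vector indexed by the sources. Put
\[\phi_i=x_i\sum_jM_{ij}\omega_j,\qquad \phi_j=-\omega_j\sum_ix_iM_{ij}.\]
Go around the circle from a base point, adding these functionals to $t$. The polygon $C(M,\omega)$ consists of the partial sums, with the sign reversed after each source. At $\lambda=(1,0)$ it has defect $0$ and the given sources, sinks and fluxes.
\end{dfn}

We identify linear functionals of $x$ with functions on the sources. A change of base point or of orientation changes the polygon only by a linear isomorphism and possibly a reversal, which together preserve all fluxes at $\lambda$. For complementary intervals $A$ and $B$, viewed as subchains, $\spn A$ is spanned by $p$, the functions supported on $A$, and the columns of $M[B,A]$. Hence
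\begin{align}
\dim A&=\#\{\text{sources in }A\}+\rk M[B,A],\label{eq:dim}\\
\delta_A(v)&=\rk M[B,A]+n_+-n_-,\label{eq:defect}
\end{align}
where $n_+$ and $n_-$ count the sources and the sinks of $A$ at which the partial sum changes sign at $v$. The right side of \eqref{eq:dim} is also the rank of the columns $A$ of $V(M)$.

\begin{prp}\label{prp:convex}
If $M$ is TN, then $C(M,\omega)$ is convex.
\end{prp}

\begin{proof}
We first show that $V(M)\in\Gr_{\ge0}$. Otherwise, restrict $M$ to the rows and columns of a smallest negative signed minor. Since $M$ is TN, these sources and sinks form at least four runs around the circle. Exchange their roles and write $V(M)=V(M')$. All nonempty signed minors of $M'$ are at most $0$, and the full one is nonzero. If two rows and two columns alternate, their signed minor is a sum of two nonnegative products, so both products vanish.

Take a nonzero term of the full minor, and a minimal set of its chords whose endpoints form at least four runs. Removing a point lowers the number of runs, by two, only if the point is a run by itself. If there are four runs, every chord must contain such a point. With three or more chords there are at most two such points, so there are just two chords, which we have excluded. With eight or more runs the set is not minimal. With six runs every point is a run, so we have three chords on six alternating points.

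Any matching of these six points with a chord between neighbours leaves four alternating points, and contributes $0$. So their signed minor is $-1$ times the product of the three negative entries on the long diagonals. This is positive, a contradiction.

By Lemma~\ref{lem:known}(b) we may now assume that $V(M)\in\Gr_{>0}(k,n)$. The pairs $(M,\omega)$ of this kind form a connected family on which, by \eqref{eq:dim}, the interval ranks of $C(M,\omega)$ are constant. By Lemmas~\ref{lem:known}(b) and~\ref{lem:basic}, it suffices to find one convex member.

Number the marked points so that the last is a sink. On polynomials of degree at most $k$, the evaluations at $0,\dots,n-1$ close up to a convex polygon. Choose a generic polynomial $\mu$ that changes sign at the prescribed sources. Proposition~\ref{prp:disk} identifies the polygon with $C(W,1)$ for a weight matrix $W$. By Lemma~\ref{lem:fomin} and the first part, $V(W)\in\Gr_{\ge0}$. Its interval ranks are maximal by \eqref{eq:dim}, so $V(W)\in\Gr_{>0}$.
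\end{proof}

\section{Main Result}\label{sec:main}

\subsection{Necessity}

Let $M=W(N)$. Discard the edges of weight $0$ and everything that lies on no walk from a source to a sink. Then the total weight $G(y,y')$ of the walks between any two vertices of $\tN$ is finite. Lemma~\ref{lem:fomin}, applied to larger and larger disks, shows that $M$ is TN. Two unmarked boundary points can be joined by an arc meeting $\tN$ in finitely many points. Splitting walks at their first visit to this arc shows that $M$ has finite rank.

For temperedness, put $N$ in general position and add vertices where it crosses the cuts. We claim that $a(y)=G(i,y)G(y,j)$ lies in $\ell^{1+\epsilon}$ for every $\epsilon>0$. Let $e_1,\dots,e_d$ be the successive cuts separating $y$ from both $i$ and $j$.

Choose $m$ so that, for any two vertices $b,b'$ on one cut, the walks from $b$ to $b'$ that reach a cut at distance $m$ carry at most half of $G(b,b')$. This is possible because there are finitely many such pairs modulo $\Gamma$. Split walks from $i$ to $j$ at their first and last visits to $e_k$. Those reaching $e_{k+m}$ then have at most half the weight of those reaching $e_k$. Since $a(y)$ is $G(y,y)$ times the weight of the walks through $y$, we get $a(y)=O(2^{-d/m})$.

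Now multiply all weights by $t<1$ and call the resulting function $a_t$. It is summable, because a walk of length $l$ from $i$ to $j$ contributes $(l+1)t^l$ times its weight. Splitting at first visits to successive cuts writes $G(i,y)$ and $G(y,j)$ as products of $d+1$ nonnegative matrices from a finite list. Their entries are continuous as $t\uparrow1$. So for any $\kappa>1$ there is $t<1$ with $a(y)\le\kappa^{d+1}a_t(y)$ for all $y$. Taking $\kappa=2^{\epsilon/m}$ gives $a^{1+\epsilon}=O(a_t)$, which proves the claim.

Define $a'$ in the same way from $i',j'$. If $i,\gamma i',\gamma j',j$ are in cyclic order, every walk from $i$ to $\gamma j'$ meets every walk from $\gamma i'$ to $j$. Hence
\[M_{i,\gamma j'}M_{\gamma i',j}\le\sum_ya(y)\,a'(\gamma^{-1}y).\]
The right side is a finite sum of convolutions on $\Gamma$. By Young's inequality it lies in every $\ell^{1+\epsilon}(\Gamma)$. Thus $M$ is tempered.

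\subsection{Reduction to a Choice of Flags}

For the rest of Section~\ref{sec:main}, $M$ is a nonzero periodic matrix which is TN, of finite rank and tempered. We delete the sources with zero rows, since they can be restored as isolated vertices.

For a cut $e$, let $U_e$ be the space of functions on $I$ spanned by the columns of $M[A,B]$ and $M[B,A]$, extended by zero. It is finite-dimensional. A \emph{flag pair} on $e$ assigns a complete flag in $U_e$ to each endpoint of $e$.

A \emph{window} is a finite set $X$ of lifted marked points whose submatrix $M_X$ has no zero row. Every finite set lies in a window. When working near a tile $P$ we use only \emph{large} windows. These contain the marked points of $P$ and, for each cut $e$ of $P$, points on both sides, including the rows and columns of nonzero minors of maximal size in $M[A,B]$ and $M[B,A]$. We also require restriction to $X$ to be injective on the span of these $U_e$, the indicator functions of the sources of $P$, and the columns of its sinks.

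The polygon $C(M_X,\omega)=AB$ is convex by Proposition~\ref{prp:convex}, and
\[\spn A\cap\spn B=\R p\oplus U_e.\]
Intersecting the two flags of a frame with $U_e$ gives a flag pair, which determines them.

Direct some of the cuts of $P$ away from $P$, and choose flag pairs on them. The choice is \emph{admissible for $(X,\omega)$} if it comes from frames $Z_e$ for the outer subchains $B_e$ such that all \emph{pieces} are convex. The pieces are the polygons $B_eZ_e^*$ and the \emph{central polygon}, in which each $B_e$ is replaced by $Z_e$. By \eqref{eq:add} each $Z_e$ is then admissible, so it is unique by Lemma~\ref{lem:tight}(a).

\begin{lem}\label{lem:gauge}
Admissibility does not depend on $\omega$, and the frames vary continuously with $\omega$. A choice admissible for $X'\supseteq X$ is admissible for $X$. If gauges on $X'$ converge to a gauge $\omega$ on $X$ extended by zero, their frames converge to those of $(X,\omega)$.
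\end{lem}

\begin{proof}
Suppose that the choice is admissible for $(X',\omega_k)$, and that $\omega_k$ converges to $\omega$ extended by zero; we allow $X'=X$. Scale the corners of the frames to unit vectors of $\R p\oplus U_e$ and pass to a convergent subsequence. Take a generic $v=(t,x)$ with $x$ supported on $X$. By \eqref{eq:defect}, the defects at $v$ of the whole polygon and of the sides of each cut eventually equal their values for $(X,\omega)$. By Lemma~\ref{lem:tight}(b), the limiting chains are admissible frames, and they have the given flags. The central polygon is convex by \eqref{eq:add}. Uniqueness gives convergence of the whole sequence.

It remains to show that admissibility is an open condition on $\omega$. The two flags of a frame are transverse, so for nearby gauges the flag pairs still come from frames, which vary continuously. The interval ranks of the pieces do not change. Indeed, a run of corners either lies within a frame, or contains a partial sum. In the second case its span is the direct sum of that line and a sum of flag members, indicator functions and columns of $M$. By Lemma~\ref{lem:known}(b), the pieces stay convex.
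\end{proof}

\begin{prp}\label{prp:main}
There is a $\Gamma$-equivariant choice of flag pairs on all cuts whose restriction to the cuts of any tile is admissible for every large window.
\end{prp}

\begin{ex}
Take the scalar Toeplitz matrix with symbol $(1+\alpha t)(1+\beta t)$, where $\alpha,\beta>0$. In the network given by this factorization, two edges cross the cut between positions $0$ and $1$. They carry the functionals $\alpha x_0$ and $\beta(x_0+\alpha x_{-1})$, and the two orderings of this basis of $U_e$ give a flag pair. Thus the flags involve the roots of the symbol. We will obtain them as limits over growing windows.
\end{ex}

Temperedness enters only through the next lemma. For a directed cut $e$, let $\Gamma_e$ be the semigroup of all $\gamma\ne1$ with $\gamma B\subset B$.

\begin{lem}\label{lem:tempered}
Let $\rho\in U_e$ be nonnegative, let $i\in I$, and let $\Lambda$ be a subsemigroup of $\Gamma_e$. Let $F,L\colon\Lambda\to\R_{>0}$ be supermultiplicative, with $F_\gamma=O(\rho(\gamma^{-1}i))$ and $L_\gamma=O(\rho(\gamma i))$. Then $\sum_{\gamma\in\Lambda}(F_\gamma L_\gamma)^{1+\epsilon}<\infty$ for all $\epsilon>0$.
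\end{lem}

\begin{proof}
It suffices to sum over orientation-preserving $\gamma$, since the others can be multiplied by a fixed reversing element of $\Lambda$. Fix an orientation-preserving $g\in\Lambda$. By the definition of $U_e$, there is a finite set $J_0$ with $\rho=O(\sum_{j\in J_0}M_{\cdot,j})$.

The nested cuts $g^ke$, $k\in\mathbb Z$, divide $\partial\tS$ into intervals between consecutive points $g^kp$ and intervals between consecutive points $g^kq$. By symmetry, let $i$ lie in one of the first kind. Choose $m>0$ with $g^{-m}i\in A$ and $g^mi\in B$. Choose $l$ so large that, for all $j\in J_0$, the point $g^{-l}j$ is farther from $p$ along $A$ than $g^{-m}i$, and $g^lj$ is farther from $p$ along $B$ than $g^mi$. Then
\[g^{-m}i,\quad\gamma g^mi,\quad\gamma g^lj',\quad g^{-l}j\]
are in cyclic order for all $j,j'\in J_0$. Also,
\[F_\gamma L_\gamma=O\left(F_{g^m\gamma g^l}L_{g^l\gamma g^m}\right)=O\Big(\sum_{j,j'\in J_0}M_{g^{-m}i,\gamma g^lj'}\,M_{\gamma g^mi,g^{-l}j}\Big).\]
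Now apply temperedness.
\end{proof}

\subsection{The Proof of Theorem~\ref{thm:main}, Assuming Proposition~\ref{prp:main}}

Fix flag pairs as in the proposition. Steps 1--3 build a network whose local equations are solved by $M$. Steps 4 and 5 show that this solution is the sum over walks.

\medskip\noindent\textbf{Step 1: Gates.}
Fix a tile, a large window and a gauge. By \eqref{eq:add}, every piece has defect $0$ at generic points near $\lambda$. So for each frame $Z$, the function $\var_Z$ is constant at those points. Call a corner \emph{infinite} if it vanishes at $\lambda$. The corners of $Z$ are independent, so the signs of the infinite ones can be prescribed freely near $\lambda$. Constancy therefore forces each infinite corner to lie between two finite corners of opposite signs at $\lambda$.

An infinite corner together with its two steps is a \emph{node}, and every other step of $Z$ is a \emph{wire}. Nodes and wires are \emph{gates}. In a piece, a gate $b$ has a flux $\phi_b\in U_e$, given by \eqref{eq:flux} for $\lambda$ and the two finite corners that bound it. Its fluxes on the two sides of the cut are opposite. It is an \emph{entrance} of a piece, or of the corresponding side, if it is a node or a source step there. By \eqref{eq:dim}, side $B$ has $\rk M[A,B]$ entrances on $e$.

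Let $\rho_b$ span the line of $\phi_b$ if $b$ is a wire, and the line of the infinite corner $z$ if $b$ is a node. Then
\begin{equation}\label{eq:basis}
\text{the $\rho_b$, together with the fluxes of the nodes, form a basis of }U_e.
\end{equation}
Each space $U_e\cap\spn{z_s,\dots,z_{s'}}$ is an intersection of two flag members. So the positions of the nodes, the lines $\R\rho_b$ and the spaces $\spn{\rho_b,\phi_b}$ do not depend on the window or gauge. By Lemma~\ref{lem:gauge}, applied in a common larger window, the frames for any two choices are joined by a continuous family. Hence the entrances do not depend on the choice. Neither does the flux of a node modulo $\rho_b$, up to a positive factor. All these data are therefore $\Gamma$-equivariant.

As a generic $\mu$ tends to $\lambda$, the flux of the source step of an entrance tends in direction to $\pm\rho_b$. For a node it is $\pm z/z(\mu)+O(1)$. Lemma~\ref{lem:positive} shows that this limiting direction is nonnegative on the window. As the window is arbitrary, we may take $\rho_b\ge0$ on $I$. Let $v_0=(0,(1,\dots,1))$, so that $\rho_b(v_0)>0$.

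For a directed cut $e$, call a function $\rho$ on $I$ \emph{$e$-positive} if
\[\rho\ge\sum_ba_b\rho_b,\quad\text{with equality on }A,\]
for some $a_b\ge0$ indexed by the entrances of $B$ on $e$. If $e'$ follows $e$, apply Lemma~\ref{lem:positive} to the frame of $e'$ in the polygon $BZ_e^*$. Normalize the fluxes at $v_0$, let $\mu\to\lambda$, and then let the window grow. The coefficients stay bounded by nonnegativity. We find that $\rho_{b'}$ is $e$-positive for each gate $b'$ of $e'$. Thus $e'$-positive functions are $e$-positive. By induction, $\rho_{b'}$ is $e$-positive for every gate on a cut inside $B$. So is the indicator function of any source in $B$.

\medskip\noindent\textbf{Step 2: One tile.}
Apply Proposition~\ref{prp:disk} to the central polygon of a tile, along a sequence $\mu\to\lambda$ for which the digraph is fixed. Delete the unmarked vertices that no source reaches. Feeding each source with its flux puts a functional on every edge $\eta\colon u\to u'$. It has the form $m_\eta h_u$, where $m_\eta\ge0$ and $h_u$ is a convex combination of the source fluxes normalized to be $1$ at $v_0$.

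Merge the source and the sink of each node into one vertex, which keeps the $h$ of the source. Put $h=0$ at the other sinks. The gates and marked points of the tile are its \emph{terminals}. The net outflow $\phi_u$ converges to the flux at each terminal and is zero elsewhere. Expanding squares gives, for every $v$,
\[\sum_{\eta\colon u\to u'}m_\eta\big(h_u(v)-h_{u'}(v)\big)^2=\sum_u\big(2h_u(v)\phi_u(v)-h_u(v)^2\phi_u(v_0)\big),\]
and the right side is bounded.

Pass to a subsequence along which all $h_u$ converge and all $m_\eta$ converge in $[0,\infty]$, and from now on use the limits. Call an edge \emph{short} if $m_\eta=\infty$, and \emph{ordinary} if $0<m_\eta<\infty$. The identity shows that $h$ is constant along short edges. The only terminals that can meet a short edge are nodes. Delete the edges with $m_\eta=0$, and then the connected components without terminals.

A \emph{local cluster} $K$ is a connected component of the graph of short edges, possibly a single vertex. Let $\In(K)$ be the sum of $m_\eta h_{u}$ over the ordinary edges $\eta\colon u\to u'$ with $u'\in K$. Let $m_K$ be the sum of $m_\eta$ over the ordinary edges with tail in $K$. Adding the net outflows over $K$ before taking the limit gives
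\begin{equation}\label{eq:kirchhoff}
m_Kh_K-\In(K)=\sum_{\text{terminals }b\in K}\phi_b.
\end{equation}
Each $h_K$ is a nonnegative combination of the $\rho_b$ of the entrances of the tile and the indicator functions of its sources. Since the window is large, \eqref{eq:kirchhoff} holds as an identity of functions on $I$.

\medskip\noindent\textbf{Step 3: Gluing.}
Translate this graph and its functions to all tiles, and identify matching gates. The local clusters join into \emph{clusters}. Give each cluster $u$ a function $\rho_u\ge0$: the indicator function for a source in $I$, the column of $M$ for a sink in $J$, and otherwise a positive multiple of its nonzero functions $h_K$, which are all proportional.

By \eqref{eq:basis} a cluster contains at most one gate of each cut, so its local clusters are arranged along a subtree. Suppose that $u$ is infinite. Then some $g\ne1$ preserves it, so $\rho_u(g\,\cdot)=\kappa\rho_u$ for some $\kappa>0$. Moreover $u$ meets a cut $e$ on the axis of $g$, which we direct so that $g\in\Gamma_e$. This contradicts Lemma~\ref{lem:tempered}, with $F_{g^k}=\kappa^{-k}$ and $L_{g^k}=\kappa^k$. Hence all clusters are finite, and $\Gamma$ permutes them freely.

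Let $u$ contain nodes. As its local clusters form a tree, Step 1 gives numbers $\kappa_K>0$ such that at each node the two fluxes, multiplied by their $\kappa_K$, cancel modulo $\rho_u$. By \eqref{eq:kirchhoff}, $\sum_K\kappa_K\In(K)$ is a multiple of $\rho_u$. By \eqref{eq:kirchhoff} and \eqref{eq:basis}, the part of this sum on one side of a node is not a multiple of $\rho_u$. All terms are nonnegative, so the whole sum is a positive multiple of $\rho_u$. For any other cluster which is not a source, \eqref{eq:kirchhoff} shows directly that its inflow is a positive multiple of $\rho_u$.

Contract the clusters and keep the ordinary edges. Rescaling the $m_\eta$ equivariantly, we obtain a finite digraph $N$ embedded in $\Sigma$, with positive weights $w$, such that
\begin{equation}\label{eq:local}
\rho_u=\sum_{\eta\colon u'\to u}w_\eta\,\rho_{u'}\qquad\text{for every vertex $u\notin I$ of }\tN.
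\end{equation}
We continue to regard each edge as lying in its original tile. Let $V_e$ be the set of clusters that meet the cut $e$.

\medskip\noindent\textbf{Step 4: Return matrices.}
For a directed cut $e$ and $u\in V_e$, let $\beta_e(u)$ be the part of the sum \eqref{eq:local} coming from edges in $B$. It is $e$-positive by Steps 1 and 2. So there is a nonnegative $V_e\times V_e$ matrix $R_e$, whose nonzero rows are entrances of $B$, with
\begin{equation}\label{eq:return}
\beta_e(u)\ge\sum_{b\in V_e}\rho_bR_e(b,u),\quad\text{with equality on }A.
\end{equation}
By Step 3, the $\beta_e(u)$ and the $\rho_b$ of the entrances span $U_e$. Hence the restrictions of the latter to $A$ span the column space of $M[A,B]$. There are $\rk M[A,B]$ of them, so they are independent. Thus $R_e$ is unique, and equivariant.

For a finite connected set $\mathcal P$ of tiles, let $N_{\mathcal P}$ consist of the vertices and edges of these tiles, together with edges of weights $R_e$ for each cut $e$ leaving $\mathcal P$. In $N_{\mathcal P}$, equation \eqref{eq:local} holds with $\ge$ in place of $=$, and with equality at the sources of $\mathcal P$.

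We claim that the adjacency matrix of $N_{\mathcal P}$ has spectral radius less than $1$. Suppose that a strongly connected component has radius at least $1$. Pair the inequalities with its Perron vector. They must all be equalities, no edge enters the component, and its functions $\rho_u$ are proportional. So it contains at most one gate of each cut. It contains no wire, since a cycle through a wire uses a second gate of the same cut. It contains no node, since then $\beta_e(u)$ would be a multiple of $\rho_u$. Thus it lies in one tile and has no terminal. By \eqref{eq:kirchhoff} no edge leaves it, so it was deleted in Step 2. This proves the claim.

Let $P$ be the first tile in $B$, and let $N_e$ be $N_{\{P\}}$ without the edges added at $e$. Restrict all functions to $A$, solve the equations at the vertices outside $V_e$, and use the uniqueness of $R_e$. This gives the recursion
\begin{equation}\label{eq:recursion}
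R_e(u,u')=\sum\big\{\text{weights of nonempty walks $u\to u'$ in $N_e$ with no inner vertex in }V_e\big\}.
\end{equation}
Consequently the total weight $\Psi(u,u')$ of the walks from $u$ to $u'$ in $N_{\mathcal P}$ does not change as $\mathcal P$ grows. It is finite and $\Gamma$-invariant, and $\rho_u(i)=\Psi(i,u)$. In particular, $M_{ij}=\Psi(i,j)$.

Let $R_e^0(u,u')$ be the total weight of the nonempty walks of $\tN$ from $u$ to $u'$ that lie in $B$ and have no inner vertex in $V_e$. This is the least nonnegative solution of \eqref{eq:recursion}, so $D=R-R^0\ge0$. If $D=0$, then $\Psi$ counts the walks of $\tN$, and $M=W(N)$.

\medskip\noindent\textbf{Step 5: The difference $D$ vanishes.}
We linearize \eqref{eq:recursion} and apply Perron--Frobenius theory, as in Lalley's study of random walks on free groups \cite{Lal}.

Let $e'$ follow $e$, and let $u,u'\in V_e$ and $y,y'\in V_{e'}$. Let $F(u,y)$ be the total weight of the walks $u\to y$ in $N_e$ that avoid $V_e$ after their start. Let $L(y',u')$ be that of the walks $y'\to u'$ that avoid $V_e$ before their end. Define $F^0$ and $L^0$ in the same way with $R^0$ in place of $R$. Write each added edge as an $R^0$-edge plus a $D$-edge. Splitting walks at their last or first $D$-edge gives
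\begin{equation}\label{eq:D}
D_e(u,u')=\sum_{e',y,y'}F(u,y)D_{e'}(y,y')L^0(y',u')=\sum_{e',y,y'}F^0(u,y)D_{e'}(y,y')L(y',u').
\end{equation}

Suppose that $D\ne0$. Consider the triples $(e,u,u')$ modulo $\Gamma$, with transitions to $(e',y,y')$ of weight $F(u,y)L(y',u')$. A triple with a transition into the support of $D$ is itself in the support. Within the support, choose a strongly connected class that leads to no other, and let $\Theta$ be its transition matrix. By \eqref{eq:D} we have $\Theta D\ge D$ on this class, so the spectral radius $\theta$ of $\Theta$ is at least $1$. If $\theta=1$, then $\Theta D=D$, and so $F=F^0$ and $L=L^0$ on every transition of the class.

Fix $s=(e,u,u')$ in the class. For $\gamma\in\Gamma_e$, multiply the matrices $F$, and also the matrices $L$, along the path from $e$ to $\gamma e$. Let $F_\gamma$ and $L_\gamma$ be the entries at $(u,\gamma u)$ and $(\gamma u',u')$. They count walks $u\to\gamma u$ and $\gamma u'\to u'$ that meet $V_e$ only at $u$ and $u'$ respectively, and only once. They are supermultiplicative, and
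\[(\Theta^k)_{ss}=\sum_{\gamma\in\Gamma_e,\ \mathrm{dist}(e,\gamma e)=k}F_\gamma L_\gamma.\]

Let $\Lambda$ consist of the $\gamma$ with $F_\gamma L_\gamma>0$, and choose $i$ with $\Psi(i,u)>0$. We have $\Psi(u,u')>0$, and $\Psi(a,c)\ge\Psi(a,b)\Psi(b,c)/\Psi(b,b)$ for all vertices $a,b,c$. Hence $F_\gamma=O(\Psi(i,\gamma u'))$ and $L_\gamma=O(\Psi(\gamma i,u'))$. Lemma~\ref{lem:tempered}, with $\rho=\rho_{u'}$, shows that $F_\gamma L_\gamma$ lies in every $\ell^{1+\epsilon}(\Lambda)$. The number of terms in $(\Theta^k)_{ss}$ is at most exponential in $k$, so H\"older's inequality with $\epsilon\to0$ gives $\theta=1$. Therefore
\begin{equation}\label{eq:equal}
F_\gamma=F^0_\gamma\quad\text{and}\quad L_\gamma=L^0_\gamma\qquad(\gamma\in\Lambda).
\end{equation}

Since $\theta=1$, the numbers $(\Theta^k)_{ss}$ do not tend to $0$, whereas the terms $F_\gamma L_\gamma$ do. So there are distinct $g,h\in\Lambda$ with $ge$ and $he$ equally far from $e$. By \eqref{eq:equal}, $\tN$ has forward walks from $u$ to $gu$ and $hu$, and backward walks from $gu'$ and $hu'$ to $u'$, of the kinds counted above. Concatenating translates gives such walks for $g^k$ and $h^k$. Take $k$ so large that the walks for $g^k$ do not reach $h^ke$, and vice versa.

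Draw the walks in the graph before contraction, and consider the region bounded by $e$, $g^ke$ and $h^ke$. The two forward walks contain a connected subset of this region meeting all three cuts, and so do the two backward walks. By planarity, a forward walk and a backward walk share a cluster $y$. Say the backward walk starts at $\gamma u'$, and the forward walk ends at $\gamma'u$, where $\gamma,\gamma'\in\{g^k,h^k\}$.

If $u\ne u'$, then $y\notin V_e$. Go from $\gamma u'$ to $y$, forward to $\gamma'u$, along the $D$-edge to $\gamma'u'$, and backward to $u'$. If $u=u'$, simply take the $D$-edge at $\gamma u$ and then the backward walk. In both cases $L_\gamma>L^0_\gamma$, contrary to \eqref{eq:equal}. Hence $D=0$ and $M=W(N)$.\qed

\subsection{The Proof of Proposition~\ref{prp:main}}\label{sec:proof}

We first attach a canonical flag pair to each side of each cut. We then interpolate between the two sides, using strands.

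Let $\mathcal A_e$ be the set of flag pairs on $e$ that are admissible for every large window. Let $T_X(B)$ be the flag pair of the tight frame of $B$ in $C(M_X,\omega)$. By its description in Lemma~\ref{lem:tight}(c), it does not depend on $\omega$.

\begin{lem}\label{lem:limit}
As $X$ grows, $T_X(B)$ converges to a pair $T_\infty(B)\in\mathcal A_e$. In any fixed large window and gauge, its frame has the least function $\var$ among the frames of $\mathcal A_e$.
\end{lem}

\begin{proof}
Fix $(X_0,\omega)$, and identify admissible pairs with their frames there. By Lemmas~\ref{lem:tight}(b) and~\ref{lem:gauge}, the sets of pairs admissible for $X\supseteq X_0$ are compact and decrease with $X$. So the net $T_X(B)$ has limit points, and all of them lie in $\mathcal A_e$. For $Y\in\mathcal A_e$ we have $\var_{T_X(B)}\le\var_Y$ in every gauge on $X$, and hence in $(X_0,\omega)$ by Lemma~\ref{lem:gauge}. Thus every limit point has the least $\var$ in $\mathcal A_e$. By Lemma~\ref{lem:tight}(a) there is only one.
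\end{proof}

The limit involves no choices, so $T_\infty(\gamma B)=\gamma T_\infty(B)$. For a tile $P$, fix a large window $X_0$ and a gauge. Let $C_P$ be the central polygon obtained by using $T_\infty$ of the outer side at every cut of $P$. These frames are caps of $C_P$.

\begin{lem}\label{lem:tile}
The polygon $C_P$ is convex. If $e$ is a cut of $P$ with inner side $A$ and outer side $B$, then the near flags of its cap are given by $T_\infty(B)$, and the far flags by $T_\infty(A)$.
\end{lem}

\begin{proof}
Let $A_P$ be the subchain complementary to this cap, and let $Y\in\mathcal A_e$. In a window $X\supseteq X_0$, the polygon $AY$ is convex. It stays convex when we replace the other outer subchains by their tight frames, one at a time. Transfer this statement to $X_0$ by Lemma~\ref{lem:gauge}, and let $X$ grow. We find that $A_PY$ is convex. Taking $Y=T_\infty(B)$ shows that $C_P$ is convex. Since $\var_{T_\infty(B)}\le\var_Y$, the polygon $T_\infty(B)Y^*$ is convex too. So every element of $\mathcal A_e$ is admissible in $C_P$.

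In particular, the tight frame of $A_P$ satisfies $\var_{T(A_P)}\le\var_{T_\infty(A)}$. Conversely, gluing the outer pieces back by \eqref{eq:add} shows that $T(A_P)$ is admissible for $X_0$. Its flags are the far flags, which do not depend on $X_0$ or the gauge. So it belongs to $\mathcal A_e$, and Lemma~\ref{lem:limit} gives the reverse inequality. Hence $T(A_P)=T_\infty(A)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:main}]
If there are no cuts, this is Proposition~\ref{prp:convex}. Otherwise, note that the strands of $C_P$ depend only on its interval ranks, and so not on the window or gauge.

Let $e$ separate tiles $P$ and $P'$, and let $q$ be an endpoint of $e$. By Lemma~\ref{lem:tile}, the near flag at $q$ for either tile is the far flag for the other. As in Section~\ref{sec:strands}, this identifies the strands passing $q$ in $C_P$ with those passing $q$ in $C_{P'}$. They carry two orders, $<_A$ and $<_B$, given by the flags of $T_\infty(A)$ and $T_\infty(B)$.

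These identifications let us follow a strand from tile to tile in both directions. It never turns back, and it continues until it meets a marked point. If two strands run together from one cap of $C_P$ to another, their far order at either cap equals their near order at the other.

For distinct strands $\sigma,\tau$ passing $q$, let $l_A\in\{0,1,\dots,\infty\}$ be the number of further cuts that they cross together in $A$, and define $l_B$ likewise. Equivariantly choose a preferred side of each cut, and a preferred end of each bi-infinite line in the tree. This is possible because an element reversing a line would fix a tile or a cut. Order $\sigma$ and $\tau$ by the order of one side of $e$, chosen as follows:
\begin{itemize}
\item if $l_A\ne l_B$, the side with the smaller value;
\item if $l_A=l_B<\infty$, the preferred side;
\item if $l_A=l_B=\infty$, the side containing the preferred end of their common line.
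\end{itemize}

Call the resulting relation $\prec$. We check that it is a linear order. By induction on $k$, the condition $l_A\ge k$ partitions the strands into $<_A$-intervals, and similarly for $B$. If $A$ is preferred, refine successively by $l_A\ge1$, $l_B\ge1$, $l_A\ge2$, and so on. At each stage, order the new blocks within an old block by the side just used. The strands in a block that never splits share a line, and are ordered by a single side. This lexicographic order is $\prec$. It is intermediate and equivariant. Assign the $\prec$-flag to $q$.

It remains to check the hypothesis of Lemma~\ref{lem:uncross} in $C_P$. Suppose that a pair is reversed at two cuts $e$ and $e'$ of $P$. Then the rule selected the inner side at both. Let $l$ and $l'$ count the cuts that the pair crosses together beyond $e$ and beyond $e'$. The rule at $e$ requires $l'+1\le l$, and the rule at $e'$ requires $l+1\le l'$. So $l=l'=\infty$. But the preferred end of the common line lies on the outer side of $e$ or of $e'$, a contradiction.

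Lemma~\ref{lem:uncross} now gives a convex central polygon whose frames $Z_e$ have the chosen flags and satisfy $\var_{Z_e}\ge\var_{T_\infty(B_e)}$. This inequality shows that the pieces $B_eZ_e^*$ are convex as well.
\end{proof}

\section{Finite Support and Examples}\label{sec:apps}

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
A TN periodic matrix with finite rows has finite rank and is tempered, so Theorem~\ref{thm:main} gives a network. Discard the edges of weight $0$ and everything that lies on no walk from a source to a sink. A noncontractible directed cycle would now give infinitely many nonzero entries in one row, since $\Gamma$ is torsion-free. So there is none. The converse is part of Theorem~\ref{thm:main}.

On the standard cylinder, let $K$ be a strongly connected component of $\tN$ that contains a cycle. It is finite and disjoint from its translates. Fill the holes of a thin neighbourhood of $K$ to obtain a disk. The disk contains no other vertex, since a vertex in a hole would lie on a walk from $K$ to $K$.

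Extend the edges entering the disk back to sources, and the edges leaving it on to sinks. These extensions avoid $K$, and those of the first kind are disjoint from those of the second. All sources lie on one boundary line and all sinks on the other, so planarity forces the entering edges to be consecutive around the disk. By Lemma~\ref{lem:fomin}, the matrix of walks through the disk is TN in the usual sense. Brenti's theorem \cite{Br} says that such a matrix is the weight matrix of an acyclic planar network. Substitute that network for $K$, equivariantly. Doing this for every $K$ removes all cycles.
\end{proof}

For other positions of the marked points, contractible cycles cannot be avoided.

\begin{ex}
Take a disk with sources $1,3,5$ and sinks $2,4,6$. In an acyclic network, consider paths $1\to4$, $3\to6$ and $5\to2$. Let $y$ be the earliest vertex, in a fixed topological order, that lies on two of them. Their initial parts separate the ends of the third path, which must therefore also pass through $y$. Permuting the tails at $y$ proves that
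\[M_{16}M_{32}M_{54}\ge M_{14}M_{36}M_{52}.\]
Now attach the marked points to a directed hexagon with edge weights $0<s<1$. Its weight matrix $M_{ij}=s^{(j-i)\bmod 6}/(1-s^6)$ is TN and violates this inequality.
\end{ex}

Temperedness is a real restriction, and the exponent $1+\epsilon$ cannot be replaced by $1$.

\begin{ex}\label{eg:threshold}
Let $\Gamma$ have rank $k\ge1$, and mark one source and one sink. For $0<s\le1$ put $M_{ij}=s^{d(i,j)}$, where $d$ is the distance between tiles. For $s<1$, the inverse of $(s^d)$ on a finite subtree is
\[(1-s^2)^{-1}\big(\mathrm{Id}+s^2(\mathrm{Deg}-\mathrm{Id})-s\,\mathrm{Adj}\big),\]
where $\mathrm{Deg}$ and $\mathrm{Adj}$ are the degree and adjacency matrices. So, up to scaling, $(s^d)$ counts walks on that tree. Lemma~\ref{lem:fomin} and continuity show that $M$ is TN for all $s\le1$. It has finite rank, since its blocks across each cut have rank one.

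Both $\Gamma$ and $\Gamma_e$ have on the order of $(2k-1)^n$ elements at distance $n$. By the definition and Lemma~\ref{lem:tempered}, $M$ is tempered, and thus a weight matrix, exactly when
\[s<1\quad\text{and}\quad(2k-1)s^2\le1.\]
For $k\ge2$ the critical value is attained by a network, although some of the sums defining temperedness diverge there at $\epsilon=0$.
\end{ex}

The limit in Lemma~\ref{lem:limit} relies on the finite dimension of $U_e$, so our method does not address matrices of infinite rank.

\begin{qstn}
Suppose that $\Gamma$ is nonabelian. Is every tempered TN periodic matrix an entrywise limit of weight matrices of networks on $\Sigma$?
\end{qstn}

\end{document}
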